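\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Br}{\mathscr{B}^{\rho}(E)}
\newcommand{\Bb}{\mathscr{B}^{\rho}_{b}(E)}
\newcommand{\Rp}{\mathbb{R}_{+}}
\newcommand{\En}{\mathbb{E}_{\nu}}
\newcommand{\Pn}{\mathbb{P}_{\nu}}

\title{A short construction of generalized Feller processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cuchiero, M\"ollmann and Teichmann proved that every conservative generalized
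Feller semigroup on a weighted space is the transition semigroup of a process
with respect to a complete right continuous filtration. We give a short proof
in the same generality. It uses only textbook facts on compact spaces and needs
no transition kernels, no Kolmogorov extension theorem, no weighted Riesz or
Stone--Weierstrass theorem and no strong continuity. The proof shows that the
uniform bound on the semigroup for small times is superfluous for this theorem.
We also deduce the Markov property for all Borel sets.
\end{abstract}

\tableofcontents

\section{Introduction}

Many Markov processes, solutions of stochastic partial differential equations
among them, live on spaces that are not locally compact. Generalized Feller
theory, which goes back to R\"ockner and Sobol \cite{RoS} and to D\"orsek and
Teichmann \cite{DoT}, treats such a space $E$ by means of a weight $\rho$ with
compact sublevel sets. Semigroups act on the closure $\Br$ of $C_b(E)$ in the
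supremum norm weighted by $\rho$. The passage from semigroups to processes is
the main existence theorem of Cuchiero, M\"ollmann and Teichmann
\cite[Theorem 3.3]{CMT}, in which $E$ need not be separable, metrizable or
locally compact. The purpose of this note is to give a simpler proof of it.

For deterministic initial values the result was first stated by Cuchiero and
Teichmann \cite[Theorem 2.11]{CuT}. Their argument is an outline, based on the
weighted Riesz theorem of \cite{DoT} and on Kolmogorov's theorem for compact
classes. It does not carry out the construction of the finite dimensional
distributions, nor does it check the Markov property for the enlarged
filtration. Both points are addressed in \cite{CMT}, which contains the only
detailed proof that we have seen.\footnote{Numbering and comparisons refer to
the arXiv version of \cite{CMT}. We have not examined the proofs in the journal
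version or in M\"ollmann's thesis \cite{Moe} on the same subject.} There one
proves a weighted Stone--Weierstrass theorem, represents truncated functionals
on the weighted spaces $(E^n,\rho^{\otimes n})$ by measures, removes the
truncation, verifies projectivity and applies the extension theorem. The
filtration is then enlarged with the help of martingale convergence and strong
continuity, in three stages of increasing generality.

Our proof, given in Theorem \ref{thm:main}, rests on three observations. First,
the semigroup defines a \emph{positive} functional on cylinder functions. Such a
functional is bounded for the ordinary supremum norm, so a single application of
the Riesz--Markov theorem gives a measure on the compact space
$(\beta E)^{\Rp}$, where $\beta E$ is the Stone--\v{C}ech compactification.
Nothing has to be truncated. By contrast, boundedness for the product weight
would require integrability of $\rho(\lambda_s)\rho(\lambda_t)$ along the
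process $\lambda$, which the hypotheses do not provide. Second, the weight stays
lower semicontinuous when extended by $+\infty$ to $\beta E$. One inequality
then shows both that the process is almost surely in $E$ at each fixed time and
that functions in $\Br$ are integrable. Third, to enlarge the filtration one can
shift \emph{both} times in the Markov identity. The operator $P(t-s)$ then stays
fixed, and pointwise continuity of the semigroup at zero is enough.

Each of these devices has a history. The construction of path measures on a
product of compactifications by Stone--Weierstrass and Riesz--Markov is Nelson's
method \cite{Ne59,Ne64}; see also \cite{Fel}. The integral of the weight is
estimated through continuous minorants in the proof of the weighted Riesz
theorem in \cite{DoT}. The shift of both times and the second moment computation
in the last step adapt standard arguments for classical Feller processes,
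cf.\ \cite[Chapter III]{ReY}. What we add is that together they prove the whole
theorem directly from the definitions. No result of \cite{CMT,CuT,DoT} is used
in the proof, and the facts on compact spaces that it needs are stated in
Appendix \ref{app}.

Section \ref{sec:notions} contains the definitions and two elementary lemmas.
The theorem is proved in Section \ref{sec:existence}, where we afterwards extend
the Markov property from Baire to Borel sets. Section \ref{sec:examples}
discusses the role of the hypotheses.

\subsection{Notation and conventions}

As in \cite{CuT,DoT}, completely regular spaces are Hausdorff. The Borel
$\sigma$-algebra of $E$ is $\mathcal{B}(E)$. A \emph{Radon measure} is a finite
positive Borel measure that is inner regular with respect to compact sets.
Images of Radon measures under continuous maps, and measures dominated by Radon
measures, are again Radon. The space $E^{\Rp}$ carries the product
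$\sigma$-algebra $\mathcal{B}(E)^{\Rp}$, the coordinate process
$(\lambda_t)_{t\in\Rp}$ and the natural filtration
$\mathcal{F}^0_t:=\sigma(\lambda_u:u\le t)$.

A completely regular space $E$ is a dense subspace of the compact Hausdorff
space $\beta E$, and every $f\in C_b(E)$ has a unique continuous extension to
$\beta E$. We denote the extension by $f$ too, so that $C_b(E)=C(\beta E)$.

\section{Weighted spaces and generalized Feller semigroups}\label{sec:notions}

Throughout, $(E,\rho)$ is a \emph{weighted space}: $E$ is completely regular,
and $\rho:E\to(0,\infty)$ is such that $K_R:=\{\rho\le R\}$ is compact for every
$R\geq 0$. In particular $\inf\rho>0$. Put
\[
\|f\|_\rho:=\sup_{x\in E}\frac{|f(x)|}{\rho(x)},
\]
and let $\Br$ be the closure of $C_b(E)$ in the space of real functions for
which this norm is finite. Convergence in $\|\cdot\|_\rho$ is uniform on each
$K_R$, so elements of $\Br$ are continuous on each $K_R$ and Borel measurable on
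$E$. We write $\Bb$ for the bounded elements of $\Br$. The admissible initial
laws, that is, the probability measures in the space $\mathcal{M}^\rho(E)$ of
\cite{CMT}, are the Radon probability measures $\nu$ with
$\int\rho\,d\nu<\infty$.

\begin{definition}
Bounded linear operators $(P(t))_{t\in\Rp}$ on $\Br$ form a \emph{generalized
Feller semigroup} if
\begin{itemize}
\item[\textbf{P1}] $P(0)=\mathrm{Id}$;
\item[\textbf{P2}] $P(s+t)=P(s)P(t)$ for $s,t\ge0$;
\item[\textbf{P3}] $P(t)f(x)\to f(x)$ as $t\searrow0$, for $f\in\Br$ and
$x\in E$;
\item[\textbf{P4}] $\sup_{t\le\varepsilon}\|P(t)\|<\infty$ for some
$\varepsilon>0$;
\item[\textbf{P5}] $P(t)f\ge0$ whenever $f\ge0$ and $t\ge 0$.
\end{itemize}
\end{definition}

For the rest of this section we assume \textbf{P1}, \textbf{P2}, \textbf{P5} and
$P(t)1=1$ for all $t$, and we fix a probability measure
$\nu\in\mathcal{M}^\rho(E)$.

\begin{lemma}\label{lem:algebra}
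Let $f\in\Bb$ and $g\in\Br$. Then $fg\in\Br$,
\[
\|fg\|_\rho\le\|f\|_\infty\|g\|_\rho
\qquad\text{and}\qquad
\|P(t)f\|_\infty\le\|f\|_\infty .
\]
In particular, $\Bb$ is an algebra that is invariant under every $P(t)$.
\end{lemma}

\begin{proof}
The first inequality is clear, and it reduces the claim $fg\in\Br$ to the case
$g\in C_b(E)$. In that case choose $f_k\in C_b(E)$ with $\|f_k-f\|_\rho\to0$.
Then $f_kg\in C_b(E)$ and $\|f_kg-fg\|_\rho\le\|g\|_\infty\|f_k-f\|_\rho\to0$.
For the second inequality apply $P(t)$ to $\|f\|_\infty\pm f\ge0$.
\end{proof}

For times $0=t_0<\dots<t_n$ and functions $f_0,\dots,f_{n-1}\in\Bb$,
$f_n\in\Br$, we can therefore define $L_{t_0}(f_0):=\int f_0\,d\nu$ and,
recursively,
\begin{equation}\label{eq:rec}
L_{t_0,\dots,t_n}(f_0,\dots,f_n):=
L_{t_0,\dots,t_{n-1}}\bigl(f_0,\dots,f_{n-2},\,
f_{n-1}\cdot P(t_n-t_{n-1})f_n\bigr).
\end{equation}
This expression is multilinear and, by Lemma \ref{lem:algebra},
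$\|\cdot\|_\rho$-continuous in $f_n$. Its value does not change if a further
time is inserted together with the function $1$. For an intermediate time this
is \textbf{P2}, and for a time after $t_n$ it is $P(t)1=1$.

\begin{lemma}\label{lem:positive}
Let $0=t_0<\dots<t_n$ and $f^k_i\in\Bb$ for $0\le i\le n$, $1\le k\le m$. If
\[
\sum_{k=1}^m f^k_0(x_0)\cdots f^k_n(x_n)\ge0
\qquad\text{for all }x_0,\dots,x_n\in E,
\]
then $\sum_{k=1}^m L_{t_0,\dots,t_n}(f^k_0,\dots,f^k_n)\ge0$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. For fixed
$x_0,\dots,x_{n-1}$ the sum is a non-negative element of $\Br$ as a function of
$x_n$. Apply $P(t_n-t_{n-1})$ to it and evaluate at $x_{n-1}$. By \textbf{P5},
\[
\sum_{k=1}^m f^k_0(x_0)\cdots f^k_{n-2}(x_{n-2})\,
\bigl(f^k_{n-1}\cdot P(t_n-t_{n-1})f^k_n\bigr)(x_{n-1})\ge0 .
\]
The last factors lie in $\Bb$, so the induction hypothesis and \eqref{eq:rec}
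give the claim.
\end{proof}

\section{Existence of generalized Feller processes}\label{sec:existence}

The following statement is \cite[Theorem 3.3]{CMT} with the hypothesis
\textbf{P4} removed.

\begin{theorem}\label{thm:main}
Let $(P(t))_{t\in\Rp}$ be a generalized Feller semigroup on $\Br$ or, more
generally, a family of bounded linear operators satisfying
\textup{\textbf{P1}}, \textup{\textbf{P2}}, \textup{\textbf{P3}} and
\textup{\textbf{P5}}. Assume that $P(t)1=1$ for all $t$, and let
$\nu\in\mathcal{M}^\rho(E)$ be a probability measure. Then there are a
probability measure $\Pn$ on $(E^{\Rp},\mathcal{B}(E)^{\Rp})$ and a complete
right continuous filtration $(\mathcal{F}_t)_{t\in\Rp}$ with
$\mathcal{F}_t\supset\mathcal{F}^0_t$ such that $\Pn\circ\lambda_0^{-1}=\nu$ and
\begin{equation}\label{eq:markov}
\En[f(\lambda_t)\mid\mathcal{F}_s]=P(t-s)f(\lambda_s)\qquad\Pn\text{-a.s.}
\end{equation}
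for all $t\ge s\ge0$ and $f\in\Br$.
\end{theorem}

\begin{proof}
We construct a measure on a compact path space, move it to $E^{\Rp}$, and then
verify \eqref{eq:markov}, first for the natural filtration and finally for its
enlargement.

\medskip
\emph{Step 1: a measure on the compact space $\Omega:=(\beta E)^{\Rp}$.}
Let $\mathcal{C}\subset C(\Omega)$ be the algebra of functions
\[
F(\omega)=\sum_{k=1}^m f^k_0(\omega_{t_0})\cdots f^k_n(\omega_{t_n}),
\qquad 0=t_0<\dots<t_n,\quad f^k_i\in C_b(E),
\]
and put $L(F):=\sum_k L_{t_0,\dots,t_n}(f^k_0,\dots,f^k_n)$. Two representations
of $F$ give the same value: insert factors $1$ so that they use the same times,
and apply Lemma \ref{lem:positive} to their difference and to its negative. Thus
$L$ is a linear functional. It is positive by the same lemma, and $L(1)=1$, so
$|L(F)|\le\|F\|_\infty$. By Stone--Weierstrass, $\mathcal{C}$ is dense in
$C(\Omega)$. The continuous extension of $L$ is positive, since a function
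$F\geq0$ that is the limit of $F_j\in\mathcal{C}$ is also the limit of
$F_j+\|F-F_j\|_\infty\ge0$. By Riesz--Markov, it is given by a Radon probability
measure $Q$ on $\Omega$.

\medskip
\emph{Step 2: return to $E$.}
The law $\mu_t$ of $\omega_t$ under $Q$ is a Radon measure on $\beta E$ with
$\int g\,d\mu_t=\int P(t)g\,d\nu$ for $g\in C_b(E)$. Since $\nu(\,\cdot\cap E)$
is Radon on $\beta E$ as well, it equals $\mu_0$.

Set $\rho:=+\infty$ on $\beta E\setminus E$. The sublevel sets are still the
compact sets $K_R$. Hence $\rho$ is lower semicontinuous on $\beta E$, and
$E=\{\rho<\infty\}$ is a Borel subset of $\beta E$. If $g\in C_b(E)$ and
$0\le g\le\rho$, then $P(t)g\le\|P(t)\|\rho$ on $E$. Therefore, by Proposition
\ref{prop:tools}(iii),
\begin{equation}\label{eq:moment}
\int_{\beta E}\rho\,d\mu_t
=\sup_{\substack{g\in C_b(E)\\ 0\le g\le\rho}}\int_E P(t)g\,d\nu
\le\|P(t)\|\int_E\rho\,d\nu<\infty .
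\end{equation}
In particular $\mu_t(E)=1$.

Let $r:\beta E\to E$ be the Borel map that is the identity on $E$ and sends
$\beta E\setminus E$ to one fixed point of $E$. Define $\Pn$ as the image of $Q$
under $\omega\mapsto(r(\omega_t))_{t\in\Rp}$; this map is measurable because its
coordinates are. For each $t$ we have $r(\omega_t)=\omega_t$ for $Q$-almost
every $\omega$. So $\lambda_t$ has law $\mu_t$, in particular $\lambda_0$ has
law $\nu$, and
\begin{equation}\label{eq:fdd}
\En\bigl[f_0(\lambda_{t_0})\cdots f_n(\lambda_{t_n})\bigr]
=L_{t_0,\dots,t_n}(f_0,\dots,f_n)
\end{equation}
for $f_0,\dots,f_n\in C_b(E)$. By \eqref{eq:moment}, for each $t$,
\begin{equation}\label{eq:L1}
f\mapsto f(\lambda_t)\quad\text{is a bounded linear map from }\Br
\text{ to }L^1(\Pn).
\end{equation}
Both sides of \eqref{eq:fdd} are thus continuous in $f_n$, and \eqref{eq:fdd}
extends to $f_n\in\Br$.

\medskip
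\emph{Step 3: the natural filtration.}
Let $0=t_0<\dots<t_n=s<t$ and $f\in\Br$, and let
$Z=f_0(\lambda_{t_0})\cdots f_n(\lambda_{t_n})$ with $f_i\in C_b(E)$. In view of
\eqref{eq:fdd}, the recursion \eqref{eq:rec} for
$L_{t_0,\dots,t_n,t}(f_0,\dots,f_n,f)$ reads
\begin{equation}\label{eq:natural}
\En[Z\,f(\lambda_t)]=\En[Z\,P(t-s)f(\lambda_s)].
\end{equation}
By Proposition \ref{prop:tools}(iv) for the measures $\mu_{t_i}$ and dominated
convergence, the $f_i$ may be replaced by indicators of Borel subsets of $E$. By
the monotone class theorem, \eqref{eq:natural} then holds for every bounded
$\mathcal{F}^0_s$-measurable $Z$. For $t=s$ it holds by \textbf{P1}.

\medskip
\emph{Step 4: the enlarged filtration.}
Let $g\in\Bb$ and $u\ge0$. By Lemma \ref{lem:algebra} we have $g^2\in\Bb$, and
\eqref{eq:natural} gives
\begin{equation}\label{eq:L2}
\En\bigl[(g(\lambda_{u+h})-g(\lambda_u))^2\bigr]
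=\En\bigl[\bigl(P(h)(g^2)-2g\,P(h)g+g^2\bigr)(\lambda_u)\bigr]
\longrightarrow0\qquad(h\searrow0),
\end{equation}
because the integrand on the right is bounded by $4\|g\|_\infty^2$ and tends to
zero pointwise by \textbf{P3}.

Let $\mathcal{N}$ be the family of $\Pn$-null sets\footnote{As in \cite{CMT},
these are the null sets in $\mathcal{B}(E)^{\Rp}$. The proof is unchanged if one
first completes the probability space.} and put
\[
\mathcal{F}_s:=\bigcap_{h>0}\sigma(\mathcal{F}^0_{s+h}\cup\mathcal{N}).
\]
This filtration is complete and right continuous, and it contains the natural
one. Let $t\ge s$, $A\in\mathcal{F}_s$ and $f\in C_b(E)$. For every $h>0$ the
set $A$ differs by a null set from a set in $\mathcal{F}^0_{s+h}$. Hence
\eqref{eq:natural} at the times $s+h$ and $t+h$ yields
\[
\En[1_A\,f(\lambda_{t+h})]=\En[1_A\,P(t-s)f(\lambda_{s+h})].
\]
Both $f$ and $P(t-s)f$ belong to $\Bb$, so by \eqref{eq:L2} we may let
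$h\searrow0$. This proves \eqref{eq:markov} for $f\in C_b(E)$. By density,
\eqref{eq:L1} and the boundedness of $P(t-s)$, it holds for all $f\in\Br$.
\end{proof}

\begin{remark}
The measure $\Pn$ is the only one that satisfies the conclusion of the theorem
and gives every $\lambda_t$ a Radon law. Indeed, any such measure satisfies
\eqref{eq:fdd} by successive conditioning. Proposition \ref{prop:tools}(iv),
applied on $\beta E$ to the sum of the two laws of $\lambda_{t_i}$, then shows
that it agrees with $\Pn$ on finite dimensional Borel rectangles. In particular,
$\Pn$ is the measure constructed in \cite{CMT}.
\end{remark}

In \cite[Proposition 2.11 and Remark 3.2]{CMT}, transition kernels and the
Markov property are obtained on the Baire $\sigma$-algebra. This restriction can
be lifted. For locally compact spaces, Borel measurability of kernels of this
kind is classical, see \cite{Sen}.

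\begin{corollary}\label{cor:borel}
In the setting of Theorem \ref{thm:main}, let $p(t)(x,\cdot)$ be the law of
$\lambda_t$ under $\mathbb{P}_{\delta_x}$. For all $B\in\mathcal{B}(E)$ and
$t\ge s\ge0$ the function $p(t-s)(\cdot,B)$ is Borel measurable, and
\[
\Pn[\lambda_t\in B\mid\mathcal{F}_s]=p(t-s)(\lambda_s,B)\qquad\Pn\text{-a.s.}
\]
\end{corollary}

\begin{proof}
Let $H\subset\Br$ be an upward directed family of $[0,1]$-valued functions. Its
pointwise supremum is lower semicontinuous on each $K_R$, hence Borel. For every
Radon measure $\mu$ on $E$ we have
\begin{equation}\label{eq:directed}
\int\sup_{g\in H}g\,d\mu=\sup_{g\in H}\int g\,d\mu,
\end{equation}
as one sees by applying Proposition \ref{prop:tools}(iii) on $K_R$ and taking
the supremum over $R$.

By Dynkin's lemma we may assume that $B$ is open. The family
$G:=\{g\in C_b(E):0\le g\le1_B\}$ has supremum $1_B$ by complete regularity, and
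both $G$ and $P(t-s)G$ are families as above. Since $p(t-s)(x,\cdot)$ is Radon,
\eqref{eq:directed} gives $p(t-s)(\cdot,B)=\sup_{g\in G}P(t-s)g$, which is a
Borel function. For $A\in\mathcal{F}_s$ and $u\in\{s,t\}$ the measure
$\Pn[A\cap\{\lambda_u\in\cdot\,\}]$ is dominated by $\mu_u$, hence Radon. Taking
the supremum over $g\in G$ in
$\En[1_A\,g(\lambda_t)]=\En[1_A\,P(t-s)g(\lambda_s)]$ and using
\eqref{eq:directed} on both sides completes the proof.
\end{proof}

\section{Examples concerning Conditions P3 and P4}\label{sec:examples}

Removing \textbf{P4} does enlarge the scope of the theorem. The conservative
semigroup of \cite[Section 6.3]{CMT} satisfies \textbf{P1}, \textbf{P2},
\textbf{P3} and \textbf{P5}, but it violates \textbf{P4} and is not strongly
continuous.

Condition \textbf{P3} was used only in \eqref{eq:L2}, but it cannot be omitted,
as the usual example of a branching point shows. Take $E=\{-1,0,1\}$, $\rho=1$,
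$\nu=\delta_0$, $P(0)=\mathrm{Id}$ and, for $t>0$,
\[
P(t)f(\pm1)=f(\pm1),\qquad P(t)f(0)=\tfrac12\bigl(f(-1)+f(1)\bigr).
\]
All hypotheses other than \textbf{P3} hold. If the conclusion of Theorem
\ref{thm:main} were true, we would have $\lambda_1=\lambda_h\in\{-1,1\}$ almost
surely for each $h\in(0,1)$. By completeness and right continuity, $\lambda_1$
would be $\mathcal{F}_0$-measurable. But \eqref{eq:markov} with $f(x)=x$ gives
$\En[\lambda_1\mid\mathcal{F}_0]=0$, a contradiction.

\appendix
\section{Appendix: tools on compact spaces}\label{app}

Apart from elementary measure theory, Tychonoff's theorem and the existence of
$\beta E$, we have used only the following facts. They can be found in
\cite[Chapters 4 and 7]{Fol}.

\begin{proposition}\label{prop:tools}
Let $S$ be a compact Hausdorff space and $\mu$ a Radon measure on $S$.
\begin{itemize}
\item[(i)] \textup{(Stone--Weierstrass)} A subalgebra of $C(S)$ that contains
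the constants and separates points is uniformly dense.
\item[(ii)] \textup{(Riesz--Markov)} Every positive linear functional on $C(S)$
is integration against a unique Radon measure.
\item[(iii)] If $H\subset C(S)$ is an upward directed family of non-negative
functions, then $\int\sup_{g\in H}g\,d\mu=\sup_{g\in H}\int g\,d\mu$. Every
lower semicontinuous $\varphi:S\to[0,\infty]$ is the pointwise supremum of the
upward directed family $\{g\in C(S):0\le g\le\varphi\}$.
\item[(iv)] $C(S)$ is dense in $L^1(\mu)$. Hence, by truncation and passage to a
subsequence, the indicator of any Borel set is the $\mu$-almost everywhere limit
of a sequence of continuous $[0,1]$-valued functions.
\end{itemize}
\end{proposition}

\end{document}
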